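\documentclass[12pt]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\hp}{\tfrac{\pi}{2}}

\begin{document}

\title{Ballistic Orbits of ABC Flows via Monotonicity in a Prism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
McMillen, Xin, Yu, and Zlato\v{s} proved that near-integrable ABC flows have ballistic spiral orbits and ballistic edge orbits. We derive both results from one elementary shooting lemma, whose hypotheses come down to signs of trigonometric expressions in a fixed prism. No contraction mapping, comparison with the integrable flow, or transversality argument is needed. The smallness assumptions are also removed. Spiral orbits exist for $0\le A\le B$, and when $B=C=1$, edge orbits exist in the diagonal directions for $0<A<1$ and in the $x$ and $y$ directions for every $A>0$.
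\end{abstract}

\tableofcontents

\section{Introduction}

The speed of a flame in a strong periodic flow depends on how fast the flow carries individual particles to infinity. This makes it important to find \emph{ballistic} orbits, those whose displacement grows linearly in time. In three dimensions they may be surrounded by chaotic streamlines, and their existence is not evident even for explicit flows. The purpose of this note is to give a short proof of the two existence theorems in \cite{MXYZ}.

\subsection{ABC flows}

The Arnold--Beltrami--Childress flow \cite{Dom} is the system
\begin{equation}\label{abc}
\begin{aligned}
x'&=A\sin z+C\cos y,\\
y'&=B\sin x+A\cos z,\\
z'&=C\sin y+B\cos x,
\end{aligned}
\end{equation}
whose solutions we write as $X=(x,y,z)$. Unless stated otherwise, $B,C>0$ and $A\ge0$. For $A=0$, the function $H=B\cos x+C\sin y$ is conserved. If also $B=C$, its zero set cuts the $xy$-plane into invariant square cells.

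\subsection{Spiral orbits and edge orbits}

Two kinds of ballistic orbits were constructed in \cite{MXYZ} for small $A>0$. \emph{Spiral orbits} \cite[Theorem 2.1]{MXYZ} climb along the line $(x,y)=(0,\hp)$. They were obtained from a Hamiltonian reformulation, a Fourier estimate, and a contraction mapping. \emph{Edge orbits} \cite[Theorem 3.1]{MXYZ}, for which $B=C=1$, travel horizontally from cell to cell. They were obtained by shooting from one symmetry axis of the flow to another. That argument follows trajectories past a saddle of the integrable flow as $A\to0$, shows that $z'/x'$ tends to zero along them, and checks that they leave a certain domain transversally.

The closest other work is that of Xin, Yu, and Zlato\v{s} \cite{XYZ}, who used such a shooting for $A=B=C=1$ and confined the trajectories by an estimate with three cases. Their orbit was located numerically in \cite{KLX}. More recently, periodic orbits were found by averaging when two of the coefficients are small \cite{SL}.

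We take from \cite{XYZ,MXYZ} the symmetries and the idea of joining two axes by an orbit. The slanted face of our prism is related to the comparison of $x+\hp$ with $z$ in \cite[Lemma 2.2]{XYZ}. Our Lemma~\ref{shoot} combines a variant of Wa\.zewski's principle \cite{Waz} with a standard property of reversible systems \cite{LR}, and is proved in full.

The simplification has two sources. First, spiral orbits and edge orbits in the $x$ direction belong to a single family, up to a permutation of coordinates, so one proof serves for both. Second, we stop trajectories on sets defined by monotone quantities. These sets only need to be closed, so it does not matter how trajectories cross them. For the family just mentioned, the two ends of the shooting segment already lie in the two stopping sets, and no trajectory has to be estimated to start the argument.

\subsection{Applications to front propagation}

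Let $V$ be a smooth periodic incompressible flow, and let $s_T(e,\kappa V)$ be the turbulent flame speed in the unit direction $e$ for the equation $G_t+\kappa V\cdot\nabla G+|\nabla G|=0$. By \cite{XY},
\[
\lim_{\kappa\to\infty}\frac{s_T(e,\kappa V)}{\kappa}
=\max_{X'=V(X)}\ \limsup_{t\to\infty}\frac{e\cdot X(t)}{t}.
\]
If $X(t)$ solves \eqref{abc}, so does $X(-t)-(\pi,\pi,\pi)$. For $B=C=1$ and $0<A\le1$, Theorems \ref{spiral} and \ref{edge} therefore give ballistic orbits in all six coordinate directions, and the limit is positive for every $e$. This covers the whole interval between the regimes of \cite{MXYZ} and \cite{XYZ}.

\subsection{Organization of the paper}

The shooting lemma and the spiral orbits occupy \S\ref{sec.spiral}, and the edge orbits are treated in \S\ref{sec.edge}. Our two theorems contain the theorems with the same numbers in \cite{MXYZ}. Their proofs use only uniqueness and continuous dependence for ODEs. In \S\ref{sec.end} we describe the parameters that remain uncovered.

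\section{Spiral orbits}\label{sec.spiral}

\subsection{Reversibility and a shooting lemma}

We will twice rewrite \eqref{abc} in affine coordinates $Y=(p,q,r)$ such that the half-turns
\begin{equation}\label{rev}
R_0(p,q,r)=(-p,-q,r),\qquad R_1(p,q,r)=(\pi-p,q,-r)
\end{equation}
reverse time. This means that $R_iY(-t)$ is a solution whenever $Y(t)$ is. Consider any smooth bounded vector field on $\R^3$ with this property. Let $Y_a$ be the solution starting from the point $(0,0,a)$ on the axis of $R_0$. Our target is the axis of $R_1$,
\[
L=\{p=\hp,\ r=0\}.
\]

Fix a closed set $K\subset\R^3$. Call a closed set $E\subset K$ a \emph{trap} if a solution starting in $E$ remains in $E$ for as long as it remains in $K$ (it may leave $K$ at once). Say that $Y_a$ \emph{reaches} $E$ by time $M$ if $Y_a([0,t])\subset K$ and $Y_a(t)\in E$ for some $t\in[0,M]$.

\begin{lemma}\label{shoot}
Let $E_0,E_1$ be traps with $E_0\cap E_1\subset L$, and let $b,M>0$. Assume that, by time $M$, the solution $Y_0$ reaches $E_0$, the solution $Y_b$ reaches $E_1$, and each $Y_a$ with $0<a<b$ reaches $E_0$ or $E_1$. Then there are a solution $Y$ and $T>0$ such that
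\[
Y(t+T)=Y(t)+(2\pi,0,0)\qquad\text{for all }t\in\R .
\]
Every value of $p'$ along $Y$ is attained at a time when $Y\in K$.
\end{lemma}

\begin{proof}
Let $I_i$ be the set of $a\in[0,b]$ such that $Y_a$ reaches $E_i$ by time $M$. It is closed, by continuous dependence and compactness of $[0,M]$. The sets $I_0,I_1$ are nonempty and cover $[0,b]$, so they share a point $a$. Then $Y=Y_a$ reaches both traps, and at the later of the two times, say $\tau$, it lies in both. Hence $Y([0,\tau])\subset K$ and $Y(\tau)\in L$, and in particular $\tau>0$. Uniqueness of solutions gives
\[
Y(-t)=R_0Y(t),\qquad Y(2\tau-t)=R_1Y(t).
\]
Thus $Y(t+2\tau)=R_1R_0Y(t)=(p(t)+\pi,-q(t),-r(t))$, and we can take $T=4\tau$. The last claim holds because $p'$ is even and $2\tau$-periodic.
\end{proof}

In both applications, $K$ will be contained in the prism
\[
P=\{p\ge0,\ r\ge0,\ p+r\le\hp,\ 0\le q\le\hp\}.
\]
On $P$, the sines and cosines of $p,q,r$ are nonnegative, and
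\begin{equation}\label{trig}
\cos r\ge\sin p,\qquad \sin r\le\cos p,
\end{equation}
with equalities exactly on the face $p+r=\hp$.

\subsection{Existence of ballistic spiral orbits}

We first construct an orbit in the $x$ direction and then permute the coordinates.

\begin{proposition}\label{axial}
Let $A>0$ and $0<B\le C$. Then \eqref{abc} has a solution with $X(t+T)=X(t)+(2\pi,0,0)$ for some $T>0$ and all $t$. Along it, $x'>0$ and $A+C-2B\le x'\le A+C$.
\end{proposition}

\begin{proof}
In the coordinates $(p,q,r)=(x+\hp,\,-y,\,\hp-z)$, the system is
\[
p'=C\cos q+A\cos r,\quad
q'=B\cos p-A\sin r,\quad
r'=C\sin q-B\sin p,
\]
and both maps \eqref{rev} reverse time. We regard derivatives along the flow as functions of position. On $P$,
\begin{equation}\label{mono}
\begin{aligned}
q''&=-C\,(B\sin p\cos q+A\sin q\cos r)\le0,\\
r''&=-A\,(B\cos p\cos r+C\cos q\sin r)\le0,\\
(p+r)'&=C(\cos q+\sin q)-B\sin p+A\cos r\ge C-B\ge0 .
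\end{aligned}
\end{equation}
Define $K=P\cap\{q'\ge0,\ r'\le0\}$ and
\[
E_0=K\cap\{r=0\},\qquad E_1=K\cap\{q'=0\ \text{ or }\ p+r=\hp\}.
\]
In $K$, the functions $r$, $q'$, and $\hp-p-r$ are nonnegative and nonincreasing along solutions, so $E_0$ and $E_1$ are traps. If $r=0$, either condition defining $E_1$ forces $p=\hp$. Hence $E_0\cap E_1\subset L$. From $r'\le0$, $B\le C$, and \eqref{trig} we also get
\begin{equation}\label{speed}
q\le p\quad\text{and}\quad p'\ge C\cos p+A\sin p\ge\min\{A,C\}\qquad\text{on }K .
\end{equation}

Let $b=\arcsin\min\{1,B/A\}$ and $M=\pi/(2\min\{A,C\})$. Then $Y_0(0)\in E_0$ and $Y_b(0)\in E_1$. If $0<a<b$, then $Y_a$ has $p'(0)>0$ and $q'(0)>0$. So there is a maximal interval $(0,\sigma)$ on which $Y_a$ lies in the interior of $P$ and $q'>0$. Since $r'(0)=0$, \eqref{mono} gives $r'\le0$ on this interval, so $Y_a\in K$ there. By \eqref{speed}, $\sigma\le M$, and $0<q\le p$ at time $\sigma$. If $Y_a(\sigma)$ were in neither trap, we would have
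\[
q'>0\quad\text{and}\quad 0<q\le p<p+r<\hp
\]
at time $\sigma$, contrary to maximality.

Lemma~\ref{shoot} now provides the solution, and it suffices to check the bounds on $x'=p'$ in $K$. They follow from \eqref{speed} and from
\[
A+C\ge p'\ge C(1-\sin q)+A(1-\sin r)\ge A+C-2B,
\]
where the last inequality uses $r'\le0\le q'$.
\end{proof}

Now let $0<A\le B$ and $C>0$. Apply the proposition with $(C,A,B)$ in place of $(A,B,C)$, and call the solution $(\xi,\eta,\zeta)$. Then $X=(\eta,\zeta,\xi)$ solves \eqref{abc} with coefficients $(A,B,C)$, and
\[
X(t+T)=X(t)+(0,0,2\pi),\qquad z'>0,\qquad B+C-2A\le z'\le B+C .
\]
So $z$ is a diffeomorphism of $\R$, the pair $(x,y)$ is a $2\pi$-periodic function of $z$, and $z(t)/t\to2\pi/T$. A shift of time gives $z(0)$ any prescribed value $z_0$. For $A=0$ we use $X(t)=(0,\hp,z_0+(B+C)t)$. This proves the following.

\begin{theorem}\label{spiral}
Let $B,C>0$. For every $A\in[0,B]$ and $z_0\in\R$, the system \eqref{abc} has a smooth solution with $z(0)=z_0$ and $z'>0$, along which $(x,y)$ is a $2\pi$-periodic function of $z$. The limit of $z(t)/t$ as $t\to\infty$ exists and lies in $[B+C-2A,\,B+C]$. In particular, it tends to $B+C$ as $A\to0$.
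\end{theorem}

\begin{remark}
Existence for small $A$, with speed tending to $B+C$, also follows from Poincar\'e's classical continuation method. This needs only $BC\ne0$ and $B+C>0$. Near $(x,y)=(0,\hp)$, use $z$ as time. For $A=0$, this point is fixed by the time-$2\pi$ map, with multipliers $e^{\pm2\pi i\omega}$, where $\omega^2=BC/(B+C)^2$. They differ from $1$ because $0\ne\omega^2\le\frac14$, so the fixed point persists by the implicit function theorem. Along the resulting orbit, $z'=H\to B+C$ uniformly as $A\to0$. We have used Proposition~\ref{axial} because it also proves half of the next theorem.
\end{remark}

\section{Edge orbits}\label{sec.edge}

In this section, $A=\epsilon>0$ and $B=C=1$. Substitution in \eqref{abc} shows that the screw motion
\begin{equation}\label{screw}
(x,y,z)\mapsto(\hp-y,\ \hp+x,\ z-\hp)
\end{equation}
then maps solutions to solutions.

\begin{theorem}\label{edge}
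In each of the following cases there is $T>0$ such that, for each of the four listed vectors $\ell$, some solution of \eqref{abc} satisfies $X(t+T)=X(t)+\ell$ for all $t\in\R$:

\smallskip
(a) $0<\epsilon<1$ and $\ell=\pm(2\pi,2\pi,0),\ \pm(2\pi,-2\pi,0)$;

\smallskip
(b) $\epsilon>0$ and $\ell=\pm(2\pi,0,0),\ \pm(0,2\pi,0)$.
\end{theorem}

\begin{proof}
The map \eqref{screw} preserves $T$ and rotates $\ell$ by a right angle, so one vector in each list suffices. Thus (b) follows from Proposition~\ref{axial}.

For (a), let $\delta=\epsilon/\sqrt2$ and define new coordinates by
\[
(x,y,z)=(p+q-\hp,\ p-q,\ \tfrac\pi4-r).
\]
Adding $2\pi$ to $p$ adds $(2\pi,2\pi,0)$ to $X$. The system becomes
\begin{equation}\label{diag}
\begin{aligned}
p'&=\sin p\sin q+\delta\cos r,\\
q'&=\cos p\cos q-\delta\sin r,\\
r'&=-2\sin p\cos q,
\end{aligned}
\end{equation}
and again both maps \eqref{rev} reverse time. It remains to verify the hypotheses of Lemma~\ref{shoot}, which we do with $K=P$.

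\medskip
\emph{The traps.} Let $\theta(q)=2\cos q/(\sin q+\delta)$, a decreasing function on $[0,\hp]$. By \eqref{trig},
\begin{equation}\label{slope}
0\le-r'\le\theta(q)\,p'\quad\text{and}\quad q'\ge(\cos q-\delta)\cos p\qquad\text{on }P,
\end{equation}
and $-r'=\theta(q)p'$ on the face $p+r=\hp$. Put $q_*=\arccos\delta$. Since $\delta^2<\frac12$, we can fix $\lambda$ with
\[
\theta(q_*)=\frac{2\delta}{\sqrt{1-\delta^2}+\delta}<\lambda<1 .
\]
At points of $P$ where $\theta(q)>\lambda$, we have $q<q_*$, hence $q'\ge0$, and $\theta(q)$ cannot increase. So each of the inequalities $\theta(q)\le\lambda$ and $\theta(q)\le1$, once true, stays true while the solution is in $P$. By \eqref{slope}, the second one implies $(p+r)'\ge0$. Together with $r'\le0$, this shows that
\[
E_0=P\cap\{r=0\},\qquad E_1=P\cap\{p+r=\hp,\ \theta(q)\le1\}
\]
are traps. Clearly $E_0\cap E_1\subset L$.

\medskip
\emph{Reaching a trap.} Let $0<a<\hp$. Then $p'(0)>0$ and $q'(0)>0$, so $Y_a$ enters the interior of $P$. While it is there, $r\le a$ and so $p'\ge\delta\cos a$. It therefore returns to $\partial P$ at a first time $\sigma\le\pi/(2\delta\cos a)$, with $p(\sigma)>0$.

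At points of $P$ with $r>0$ and $p+r<\hp$, we have $q'>0$ if $q=0$, and $q'<0$ if $q=\hp$. A solution cannot arrive at such points of these two faces from the interior. So either $r=0$ or $p+r=\hp$ at time $\sigma$. In the latter case, $0\le(p+r)'=(1-\theta(q))p'$ at that time, whence $\theta(q)\le1$. Thus $Y_a(\sigma)\in E_0\cup E_1$.

\medskip
\emph{The endpoints.} We have $Y_0(0)\in E_0$. At the other end, $Y_{\pi/2}(t)=(0,q(t),\hp)$ with $q'=\cos q-\delta$. Here $q(t)\to q_*$, so $\theta(q(t_0))<\lambda$ for some $t_0>0$. By continuous dependence, there is $b\in(0,\hp)$ such that $Y_b$ satisfies
\[
\theta(q(t_0))<\lambda,\qquad r>\lambda\hp\ \text{ on }[0,t_0].
\]
Let $\sigma$ be its return time. If $\sigma\le t_0$, then $r(\sigma)>0$. If $\sigma>t_0$, then $-r'\le\lambda p'$ on $[t_0,\sigma]$, and again $r(\sigma)\ge r(t_0)-\lambda\hp>0$. Hence $Y_b(\sigma)\in E_1$, and Lemma~\ref{shoot} applies with $M=\pi/(2\delta\cos b)$.
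\end{proof}

\begin{remark}
The case $\epsilon=1$ of (b) is the main theorem of \cite{XYZ}.
\end{remark}

\section{Concluding remarks}\label{sec.end}

It was conjectured in \cite[Remark 3.1]{MXYZ} that edge orbits with the eight shifts in Theorem~\ref{edge} exist for every $\epsilon>0$. Part (b) confirms this for the four shifts along the coordinate axes. The diagonal shifts occur for $\epsilon<1$ by part (a). They also occur for $\epsilon>\sqrt2$: the line $\{q=\hp,\ r=0\}$, already noted in \cite{MXYZ}, is invariant under \eqref{diag}, and on it $p'=\sin p+\delta>0$. The present argument does not decide whether diagonal edge orbits exist for $1\le\epsilon\le\sqrt2$.

\begin{thebibliography}{9}

\bibitem{Dom} T. Dombre, U. Frisch, J. M. Greene, M. H\'enon, A. Mehr, and A. M. Soward, \emph{Chaotic streamlines in the ABC flows}, J. Fluid Mech. 167 (1986), 353--391.

\bibitem{KLX} C. Kao, Y.-Y. Liu, and J. Xin, \emph{A semi-Lagrangian computation of front speeds of G-equation in ABC and Kolmogorov flows with estimation via ballistic orbits}, arXiv:2012.11129.

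\bibitem{LR} J. S. W. Lamb and J. A. G. Roberts, \emph{Time-reversal symmetry in dynamical systems: a survey}, Physica D 112 (1998), 1--39.

\bibitem{MXYZ} T. McMillen, J. Xin, Y. Yu, and A. Zlato\v{s}, \emph{Ballistic orbits and front speed enhancement for ABC flows}, SIAM J. Appl. Dyn. Syst. 15 (2016). Numbering follows arXiv:1606.01461.

\bibitem{SL} W. Szumi\'nski and J. Llibre, \emph{Dynamics, periodic orbits and $C^1$ non-integrability of the ABC flow}, arXiv:2609.17449.

\bibitem{Waz} T. Wa\.zewski, \emph{Sur un principe topologique de l'examen de l'allure asymptotique des int\'egrales des \'equations diff\'erentielles ordinaires}, Ann. Soc. Polon. Math. 20 (1947), 279--313.

\bibitem{XY} J. Xin and Y. Yu, \emph{Asymptotic growth rates and strong bending of turbulent flame speeds of G-equation in steady two-dimensional incompressible periodic flows}, SIAM J. Math. Anal. 46 (2014), 2444--2467.

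\bibitem{XYZ} J. Xin, Y. Yu, and A. Zlato\v{s}, \emph{Periodic orbits of the ABC flow with $A=B=C=1$}, SIAM J. Math. Anal. 48 (2016). Numbering follows arXiv:1601.02724.

\end{thebibliography}

\end{document}
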